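\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
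\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\CycSp}{\mathrm{CycSp}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GrCyc}{\mathrm{GrCyc}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\gMod}{\mathrm{Mod}^{\mathrm{gr}}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\gTHH}{\mathrm{THH}^{\mathrm{gr}}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\trf}{\mathrm{trf}}
\newcommand{\longto}{\longrightarrow}
\newcommand{\modmod}[2]{#1/\!/#2}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Tot}{Tot}
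\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\tcof}{tcof}
\DeclareMathOperator*{\colim}{colim}

\title[Residue filtrations for log TC]{Residue filtrations for logarithmic topological cyclic homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct residue filtrations on the log $\THH$ and log $\TC$ of every $R$-based prelog $\bE_k$-ring, $k\geq2$, that is graded by a fine saturated monoid. The layers are given by the strata of a toric resolution and are attached by transfer maps. The resulting spectral sequence does not depend on the resolution. For free monoids we recover the localization sequences of Rognes, Sagave and Schlichtkrull without their hypotheses on the base ring and the Thom spectrum. In particular, every pair is cyclotomically good. Counterexamples show that neither the resolution nor the saturation hypothesis can be omitted.
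\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
When d\'evissage applies, the fiber of $K(A)\to K(A[1/a])$ is $K(A/a)$, and it maps to $K(A)$ by the transfer. D\'evissage fails for topological Hochschild homology ($\THH$) and topological cyclic homology ($\TC$), so that trace methods need a substitute for $\THH(A[1/a])$. Hesselholt--Madsen~\cite{HM03} and Blumberg--Mandell~\cite{BM20} built such substitutes from Waldhausen categories, while Rognes~\cite{Rog09} built one from logarithmic geometry. Rognes, Sagave and Schlichtkrull~\cite{RSS25} have extended the latter to $\bE_k$-rings, given it a cyclotomic structure, and placed it in localization sequences when the prelog structure is given by a free commutative monoid.

The monoids that logarithmic geometry usually works with are the fine saturated ones. In this paper we extend the localization theorem of~\cite{RSS25} to all of them, over every base, and we identify the maps that occur in it.

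\subsection{Repletion--residue sequences}
Let $R$ be an $\bE_\infty$-ring and let $k\geq2$. An \emph{$R$-based prelog $\bE_k$-ring} $(A,\xi,\bar\alpha)$ is an $\bE_k$-ring $A$ with an $\bE_k$-map $\xi\colon M\to\Pic_R$ and an $\bE_k$-ring map $\bar\alpha\colon\Th_R(\xi)\to A$ from its Thom spectrum. One also fixes a grading, that is, an $\bE_k$-map $M\to P$ to a discrete commutative monoid. Then $\THH(\Th_R(\xi^\gp))$ is graded by $P^\gp$, and log $\THH$ is defined by keeping the weights in $P$:
\begin{equation}\label{eq:def}
\THH(A,\xi,\bar\alpha)=\THH(A)\otimes_{\THH(\Th_R(\xi))}\textstyle\bigvee_{m\in P}\THH(\Th_R(\xi^\gp))_m\,.
\end{equation}
This is a cyclotomic $\THH(A)$-module, and it receives a \emph{repletion map} $\rho$ from $\THH(A)$; see~\cite[Def.~5.17, 5.22]{RSS25}.

For $M=P=\bZ_{\geq0}$, the main result of that paper~\cite[Thm.~1.4, 9.3]{RSS25} is a cofiber sequence
\begin{equation}\label{eq:rss}
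\THH(\modmod{A}{\bar\alpha})\xrightarrow{\trf}\THH(A)\xrightarrow{\rho}\THH(A,\xi,\bar\alpha)\xrightarrow{\res}\Sigma\THH(\modmod{A}{\bar\alpha})\,,
\end{equation}
where $\modmod{A}{\bar\alpha}=A\otimes_{\Th_R(\xi)}R$. The first term is identified as a cyclotomic module under the hypothesis that $(R,\xi)$ is \emph{cyclotomically good}, which is verified there for $R=\bS$, $R=MU$ and perfectoid rings. It is left open in general whether $\trf$ is the transfer. There is a cubical version for $M=\bZ_{\geq0}^r$, under the further hypothesis that $\xi$ is a product of $r$ one-generator maps~\cite[Thm.~10.6]{RSS25}.

Lundemo~\cite{Lun25} has since identified~\eqref{eq:rss} with the cofiber sequence of the transfer when $R=\bS$ and the prelog structure is the standard one generated by a class in an even $\bE_2$-ring. For log schemes there are residue and Gysin sequences~\cite{BLPO,BPO} and a logarithmic cyclotomic trace~\cite{Par25}. According to~\cite{Lun25}, Scholze has also constructed a category of modules over a discrete log ring that fits in a residue sequence of localizing motives. We do not use these results.

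\subsection{Residue filtrations}
Now let $P$ be any fine saturated monoid. After a change of grading that does not affect~\eqref{eq:def}, $P$ is the set of lattice points in a rational cone of some dimension~$r$. A \emph{resolution} is a smooth fan $\Delta$ that subdivides the dual cone. To each cone $\tau\in\Delta$ we attach a stable $\infty$-category $\cD_\tau$, the \emph{stratum} of $\tau$. For an ordinary prelog ring, it models the derived base change of the orbit closure $V(\tau)$ along $\bZ[P]\to A$. In general, its affine pieces are twisted by $\xi$ and are only $\bE_1$-rings. Pushforward along the inclusions of orbit closures makes the strata into a diagram, and we call the induced maps \emph{transfers}.

\begin{theorem}\label{thm:intro-main}
Let $(A,\xi,\bar\alpha)$ be an $R$-based prelog $\bE_k$-ring, $k\geq2$, graded by a fine saturated monoid, and let $\Delta$ be a resolution. Then log $\THH$ is the total cofiber of the transfers,
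\[
\THH(A,\xi,\bar\alpha)\simeq\tcof_{\tau\in\Delta}\THH(\cD_\tau)\,,
\]
as a cyclotomic $\THH(A)$-module. Hence it has a filtration $0=F_{-1}\to F_0\to\dots\to F_r$ by such modules, with
\[
F_s/F_{s-1}\simeq\textstyle\bigvee_{\dim\tau=s}\Sigma^s\THH(\cD_\tau)\,.
\]
The corresponding statements hold for $\TC^-$, $\TP$ and $\TC(-)_p$.
\end{theorem}

Nothing is assumed about $R$, $\xi$, $\bar\alpha$ or the $\bE_k$-space $M$. The filtration depends on $\Delta$, but the resulting spectral sequence does not.

\begin{theorem}\label{thm:intro-ss}
In this situation there is a strongly convergent spectral sequence
\[
E^2_{s,t}=H_s\Bigl(\textstyle\bigoplus_{\dim\tau=\bullet}\pi_t\TC(\cD_\tau)_p\Bigr)\Longrightarrow\pi_{s+t}\TC(A,\xi,\bar\alpha)_p\,,
\]
where the differential of the chain complex is the alternating sum of the transfers. Up to canonical isomorphism, the spectral sequence and the filtration of its abutment are independent of $\Delta$. The same holds for $\THH$, $\TC^-$ and $\TP$.
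\end{theorem}

This is a counterpart of Deligne's theorem on the weight spectral sequence~\cite{Del71}; compare also~\cite{GS96}. We construct the spectral sequence from the Whitehead towers of the strata, as Annala--Pstr\k{a}gowski~\cite{AP25} do for projective normal crossings pairs over a Dedekind scheme.

\subsection{Free monoids}
If $P$ is free, no subdivision is needed. If moreover $M$ is \emph{replete}, meaning that $M\simeq P\times_{P^\gp}M^\gp$, then the strata are the module categories of the collapses $\modmod{A}{S}$ from~\cite[Def.~4.16]{RSS25}, in which the generators indexed by $S$ have been set to zero.

\begin{theorem}\label{thm:intro-free}
Suppose that $M\to\bZ_{\geq0}^r$ is surjective and that $M$ is replete. Then $\THH(A,\xi,\bar\alpha)$ is the total cofiber of the $r$-cube of transfers $S\mapsto\THH(\modmod{A}{S})$, as a cyclotomic $\THH(A)$-module. In particular:
\begin{enumerate}[(i)]
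\item For $M=\bZ_{\geq0}$, every pair $(R,\xi)$ is cyclotomically good, and the first map in~\eqref{eq:rss} can be identified with the transfer.
\item For $M=\bZ_{\geq0}^r$ and every $\bE_k$-map $\xi$, product or not, there is a cube of cofiber sequences of cyclotomic $\THH(A)$-modules with the terms described in~\cite[Thm.~10.6]{RSS25}.
\end{enumerate}
\end{theorem}

Since $M$ need not be discrete, this also gives a cyclotomic residue sequence for the connective cover of every periodic $\bE_2$-ring, with no evenness hypothesis (Example~\ref{ex:periodic}).

The shape of Theorem~\ref{thm:intro-main} is forced in two respects. If $P$ is sharp and not free, then the strata of a resolution cannot be replaced by the faces of $P$ (Proposition~\ref{prop:faces}). If $P\subset\bZ_{\geq0}$ is not saturated, then there is no finite weight-graded filtration of this kind by $\THH$ of finitely generated connected commutative algebras, even rationally (Proposition~\ref{prop:nonsat}). All our equivalences are equivalences of modules, and we make no claim about products.

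\subsection{D\'evissage in non-negative weights}
As in~\cite{Lun25}, we use the weight grading to compare transfers with residues. Let $x$ be a polynomial generator of weight~$1$. The $x$-torsion modules are the modules over a ring concentrated in weights $0$ and $-1$, whose weight~$0$ part is the quotient by $x$. Hence $\THH$ does satisfy d\'evissage in weights $\geq0$, and these are the only weights that enter into~\eqref{eq:def}. This argument is insensitive to the twisting by $\xi$. We apply it to each ray of $\Delta$, and a convexity argument shows that exactly the weights in $P$ survive the gluing.

\subsection{Organization}
Section~\ref{sec:graded} extends weight-graded $\THH$ from rings to categories. The strata are defined in Section~\ref{sec:strata}. Theorems~\ref{thm:intro-main}, \ref{thm:intro-ss} and~\ref{thm:intro-free} are proved in Sections~\ref{sec:main}, \ref{sec:indep} and~\ref{sec:free}, respectively. Section~\ref{sec:sharp} contains the counterexamples.

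\subsection*{Notation and conventions}
We use $\infty$-categories as in~\cite{HA}, cyclotomic spectra as in~\cite{NS18}, and fans as in~\cite{CLS11}. Only the underlying $\bE_2$-structures matter, so we take $k=2$. We regard $\bE_2$-rings as algebras in $\Alg(\Sp)$ and form relative tensor products of them there. We write $\Mod_E$ for the right $E$-modules.

\section{Weight-graded \texorpdfstring{$\THH$}{THH} of stable categories}\label{sec:graded}
Transfers are induced by functors rather than by ring maps. In this section we show that they nevertheless respect the graded cyclotomic structure.

\subsection{Graded rings and graded categories}
Fix a finitely generated free abelian group $\Lambda$. Let $\Gr=\Fun(\Lambda,\Sp)$ with the Day convolution product, let $c_!\colon\Gr\to\Sp$ form the sum of all weights, and define \emph{shifts} by $X(m)_n=X_{n-m}$. Let $\GrCyc$ be the symmetric monoidal $\infty$-category of graded spectra with $\bT$-action and equivariant maps $\varphi_p\colon X_m\to X_{pm}^{tC_p}$, as in~\cite[App.~A]{AMMN22}. Ungraded objects are viewed as graded objects of weight~$0$.

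Let $\Cat$ be the symmetric monoidal $\infty$-category of compactly generated stable $\infty$-categories and functors that preserve colimits and compact objects. A \emph{localization sequence} $\cC'\to\cC\to\cC''$ in $\Cat$ is one in which the second functor has a fully faithful right adjoint and the first is the inclusion of its kernel. A functor to a stable $\infty$-category is \emph{localizing} if it preserves zero objects and takes localization sequences to cofiber sequences.

A \emph{graded category} is a $\Gr$-module $\cC$ in $\Cat$, and we put $c_!\cC=\Sp\otimes_\Gr\cC$. A \emph{generator} of $\cC$ is a compact object whose shifts generate $\cC$ under colimits and desuspensions. We use three standard facts.
\begin{enumerate}[(a)]
\item The functor $E\mapsto\gMod_E$ from graded $\bE_1$-rings to graded categories is symmetric monoidal and preserves geometric realizations. It identifies $\Alg(\Gr)$ with the $\infty$-category of graded categories with a chosen generator, the inverse being the graded endomorphism ring~\cite[\S4.8.5]{HA}. The case $\Lambda=0$ is the ungraded statement.
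\item There is a symmetric monoidal functor $\gTHH\colon\Alg(\Gr)\to\GrCyc$ that preserves sifted colimits and commutes with left Kan extension along homomorphisms of grading monoids~\cite[Cor.~A.9, A.15]{AMMN22}. In weight $m$ it is
\begin{equation}\label{eq:bar}
\gTHH(E)_m=\Bigl|\,[q]\mapsto\textstyle\bigvee_{m_0+\dots+m_q=m}E_{m_0}\otimes\dots\otimes E_{m_q}\Bigr|\,.
\end{equation}
\item Ungraded $\THH$ extends along $E\mapsto\Mod_E$ to a symmetric monoidal localizing functor $\Cat\to\CycSp$, and the cyclotomic trace $K\to\TC$ is natural on $\Cat$; see~\cite{BM12,BGT13} and~\cite[\S3]{AMN18}. Here invariants are evaluated on the compact objects.
\end{enumerate}

\begin{lemma}\label{lem:basechange}
Let $O$ be a graded $\bE_\infty$-ring. The right adjoint of a $\gMod_O$-linear functor in $\Cat$ preserves colimits and is $\gMod_O$-linear. For any $\gMod_O$-module $\cM$ in $\Cat$, the functor $\cM\otimes_{\gMod_O}(-)$ preserves such adjunctions, and it preserves localization sequences.
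\end{lemma}
\begin{proof}
The right adjoint preserves colimits because the left adjoint preserves compact objects. The projection formula holds for the invertible objects $O(m)$, and hence for all objects. A sequence of functors $i$, $j$ with $ji=0$ is a localization sequence precisely when $\id\to i^Ri$ and $jj^R\to\id$ are equivalences and $ii^R\to\id\to j^Rj$ is a cofiber sequence. These conditions survive tensoring with $\cM$.
\end{proof}

\begin{proposition}\label{prop:graded}
There is a lax symmetric monoidal localizing functor $\gTHH$ from graded categories admitting a generator to $\GrCyc$, with equivalences of lax symmetric monoidal functors
\[
\gTHH(\gMod_E)\simeq\gTHH(E)\qquad\text{and}\qquad c_!\gTHH(\cC)\simeq\THH(c_!\cC)\,.
\]
Together they recover the equivalence $c_!\gTHH(E)\simeq\THH(c_!E)$ of~{\upshape(b)}.
\end{proposition}
\begin{proof}
We use descent along $\bS\to H$, where $H=\bS[\Lambda]$ has its tautological grading. Since $\Lambda$ is torsion free, the weight $0$ part of an object of $\GrCyc$ is a direct summand. Hence the unit of $\gTHH(H)$ has the retraction
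\[
\gTHH(H)\longto\gTHH(H)_0\longto\THH(c_!H)\longto\THH(\bS)=\bS
\]
in $\GrCyc$, and the fiber $I\to\bS$ of the unit is null. For $Y\in\GrCyc$, the fibers of the maps from $Y$ to the partial totalizations of $Y\otimes\gTHH(H)^{\otimes\bullet+1}$ form the tower $Y\otimes I^{\otimes n+1}$ by~\cite[Prop.~2.14]{MNN17}. Its maps are null, so that
\begin{equation}\label{eq:descent}
Y\xrightarrow{\simeq}\Tot\bigl(Y\otimes\gTHH(H^\bullet)\bigr)\,,\qquad\text{where }H^n=H^{\otimes n+1}.
\end{equation}
For the same reason this limit is preserved by $c_!$, and the analog of~\eqref{eq:descent} for $\THH(c_!H^\bullet)$ holds in $\CycSp$.

Each $H^n$ has units in all weights. Therefore extension of scalars from its weight $0$ part is a symmetric monoidal equivalence $\Mod_{H^n_0}\simeq\gMod_{H^n}$. For a graded category $\cC$, we may thus view $\cC^\bullet=\cC\otimes_\Gr\gMod_{H^\bullet}$ as a cosimplicial $\Mod_{H_0^\bullet}$-module in $\Cat$. We define
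\begin{equation}\label{eq:gTHH}
\gTHH(\cC)=\Tot\bigl(\THH(\cC^\bullet)\otimes_{\THH(H_0^\bullet)}\gTHH(H^\bullet)\bigr)\,.
\end{equation}
This is a composite of lax symmetric monoidal functors.

If $\cC=\gMod_E$, then $\cC^n\simeq\Mod_{(E\otimes H^n)_0}$ and $(E\otimes H^n)_0\otimes_{H^n_0}H^n\simeq E\otimes H^n$. By~(b), the cosimplicial object in~\eqref{eq:gTHH} is then $\gTHH(E)\otimes\gTHH(H^\bullet)$. So~\eqref{eq:descent} gives the first equivalence.

For any $\cC$ we have $\cC^n\otimes_{\Mod_{H^n_0}}\Mod_{c_!H^n}\simeq c_!\cC\otimes\Mod_{c_!H^n}$. This gives a lax symmetric monoidal transformation
\[
c_!\gTHH(\cC)\longto\Tot\bigl(\THH(c_!\cC)\otimes\THH(c_!H^\bullet)\bigr)\simeq\THH(c_!\cC)\,.
\]
For $\cC=\gMod_E$ it is the equivalence of~(b), since $c_!$ preserves the limit~\eqref{eq:descent}. By~(a), it is an equivalence whenever $\cC$ has a generator. Finally, $c_!\colon\GrCyc\to\CycSp$ is exact and conservative, so $\gTHH$ is localizing by~(c) and Lemma~\ref{lem:basechange}.
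\end{proof}

\section{The strata of a prelog ring}\label{sec:strata}
We first build toric varieties over $\bS$, where everything is commutative. The prelog ring enters afterwards, through a twist and a base change.

\subsection{Normalizing the grading}\label{subsec:setting}
Let $(A,\xi,\bar\alpha)$ be an $R$-based prelog $\bE_2$-ring graded by a fine saturated monoid $I$. It is in fact enough that $I$ is saturated and $I/I^\times$ is finitely generated. Log $\THH$ is unchanged if the grading is composed with an exact homomorphism~\cite[Lem.~5.19]{RSS25}. The map $I\to I/I^\times$ is exact, and $(I/I^\times)^\gp$ is a lattice. Let $\Lambda$ be the image of $\pi_0M^\gp$ in this lattice, and put $P=\Lambda\cap(I/I^\times)$. Then $P$ is fine and saturated, $P^\gp=\Lambda$, and $P\to I/I^\times$ is exact. From now on we grade by $P$. Thus $\Lambda\cong\bZ^r$, and $M^\gp\to\Lambda$ is surjective.

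We write $B\to L$ for the map $\Th_R(\xi)\to\Th_R(\xi^\gp)$ of $\Lambda$-graded $\bE_2$-rings. It is concentrated in the weights $P$ on the source. A module $Y$ over $\gTHH(B)$ in $\GrCyc$ has a part $Y_P\to Y$ with weights in $P$, obtained by restriction and left Kan extension along $P\to\Lambda$. A map to $Y$ from a module with weights in $P$ lifts uniquely to $Y_P$. Definition~\eqref{eq:def} now reads
\begin{equation}\label{eq:def2}
\THH(A,\xi,\bar\alpha)=\THH(A)\otimes_{\THH(c_!B)}c_!\bigl(\gTHH(L)_P\bigr)\,.
\end{equation}

\subsection{Twisting by the Thom spectrum}
Let $\delta\colon\Lambda\to\Lambda\times\Lambda$ be the diagonal. For graded spectra we put $X\odot Y=\delta^*(X\boxtimes Y)$, so that $(X\odot Y)_m=X_m\otimes Y_m$. For graded categories we let $\cC\odot\cC'$ be $\cC\otimes\cC'$, with $\Gr$ acting through $\delta_!\colon\Gr\to\Gr\otimes\Gr$. Both constructions are lax symmetric monoidal functors of the pair. For graded rings, the counit $\delta_!(E\odot E')\to E\boxtimes E'$ induces a lax symmetric monoidal transformation
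\begin{equation}\label{eq:odot}
\gMod_{E\odot E'}\longto\gMod_E\odot\gMod_{E'}\,.
\end{equation}
We write $\cL=\gMod_L$, which is an algebra in graded categories.

\begin{lemma}\label{lem:twist}
The functor $\gMod_{E\odot L}\to\gMod_E\odot\cL$ is an equivalence for every graded $\bE_1$-ring $E$.
\end{lemma}
\begin{proof}
It takes the generator to the compact object $E\boxtimes L$, whose graded endomorphism ring is $E\odot L$. So it is fully faithful, and its image is generated by the objects $E(m)\boxtimes L(m)$. Given $m,n\in\Lambda$, choose $g\in M^\gp$ of weight $m-n$. Left multiplication by $g$ is an equivalence $\xi^\gp(g)\otimes_RL(m)\to L(n)$ of right $L$-modules. Since $\xi^\gp(g)$ is a perfect $R$-module, $L(n)$ lies in the thick subcategory generated by $L(m)$. Hence the image contains all $E(m)\boxtimes L(n)$, and these generate the target.
\end{proof}

Put $\cA=\gMod_{\bS[P]}$, and call an $\cA$-module in $\Cat$ a \emph{$P$-linear category}. We have $\bS[\Lambda]\odot L=L$, and $\bS[P]\odot L$ is the part of $L$ with weights in $P$. So $B\to L$ lifts uniquely to an $\bE_2$-map $B\to\bS[P]\odot L$, which is an equivalence if $M$ is replete. By~\eqref{eq:odot} we get a map of algebras $\gMod_B\to\cA\odot\cL$. In this way $\cX\odot\cL$ is a left $\gMod_B$-module for every $P$-linear category $\cX$.

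\begin{definition}
For a $P$-linear category $\cX$ admitting a generator, we put
\[
T(\cX)=\gTHH(\cX\odot\cL)\qquad\text{and}\qquad\cX_A=\Mod_A\otimes_{\Mod_{c_!B}}c_!(\cX\odot\cL)\,.
\]
The first is a left $\gTHH(B)$-module in $\GrCyc$. The second is an \emph{$A$-linear category}, by which we mean a left $\Mod_A$-module in $\Cat$.
\end{definition}

Here $\cX\odot\cL$ has a generator by Lemma~\ref{lem:twist}. Both $\cX\odot\cL$ and $\cX_A$ have the form $\cM\otimes_\cA\cX$, so $T$ and $\THH((-)_A)$ are localizing by Lemma~\ref{lem:basechange}. Proposition~\ref{prop:graded} provides a natural map of cyclotomic $\THH(A)$-modules
\begin{equation}\label{eq:kunneth}
\THH(A)\otimes_{\THH(c_!B)}c_!T(\cX)\longto\THH(\cX_A)\,.
\end{equation}
If $\cX=\gMod_O$ for a graded commutative $\bS[P]$-algebra $O$, then
\begin{equation}\label{eq:affine}
T(\cX)\simeq\gTHH(O\odot L)\qquad\text{and}\qquad\cX_A\simeq\Mod_{A\otimes_{c_!B}c_!(O\odot L)}\,.
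\end{equation}
In this case~\eqref{eq:kunneth} is an equivalence, because $\THH$ commutes with two-sided bar constructions in $\Alg(\Sp)$.

\subsection{Toric varieties over the sphere}
Let $P^\vee\subseteq\mathrm{Hom}(\Lambda,\bR)$ be the dual cone of $P$. Since $P$ is saturated, it consists of all $m\in\Lambda$ that are non-negative on $P^\vee$. A \emph{resolution} is a smooth fan $\Delta$ with support $P^\vee$. Resolutions exist, and any two have a common subdivision that is a resolution~\cite[Thm.~11.1.9]{CLS11}. We identify a cone with the set of primitive generators of its rays.

For $\sigma,\tau\in\Delta$ we define a graded commutative $\bS[P]$-algebra by
\[
O(\sigma,\tau)=\bS[\Lambda\cap\sigma^\vee\cap\tau^\perp]\ \text{ if }\tau\subseteq\sigma\,,\qquad O(\sigma,\tau)=0\ \text{ otherwise.}
\]
All maps between such rings will send a monomial to the monomial of the same weight if there is one, and to zero if not. They are induced by maps of discrete pointed monoids, so that all diagrams of them commute coherently. Since $\sigma$ is smooth, we can choose monomials $x_v$ for $v\in\sigma$ whose weights pair to $1$ with $v$ and to $0$ with the other rays of $\sigma$. Then
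\[
O(\sigma,0)=\bS[x_v\mid v\in\sigma]\otimes\bS[\Lambda\cap\sigma^\perp]\,.
\]
For faces $\sigma_1,\tau$ of $\sigma$, the ring $O(\sigma_1,\tau)$ arises from it by inverting the $x_v$ with $v\notin\sigma_1$ and coning off the $x_v$ with $v\in\tau$.

\begin{definition}
For a subfan $\Gamma\subseteq\Delta$ and a cone $\tau\in\Delta$, let
\[
\cQ(\Gamma,\tau)=\lim_{\sigma\in\Gamma^\op}\gMod_{O(\sigma,\tau)}\,,
\]
with the limit formed along extension of scalars. The \emph{stratum} of $\tau$ is the $A$-linear category $\cD_\tau=\cQ(\Delta,\tau)_A$.
\end{definition}

Thus $\cQ(\Delta,\tau)$ consists of the torus-equivariant quasi-coherent sheaves on a spherical form of the orbit closure $V(\tau)$; compare~\cite{BH25}. The next lemma shows that $\cD_\tau$ is defined. Its proof is the usual Mayer--Vietoris induction, as in~\cite[\S3]{BV03}.

\begin{lemma}\label{lem:glue}
\begin{enumerate}[(i)]
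\item $\cQ(\Gamma,\tau)$ is a $P$-linear category admitting a generator. An object is compact if and only if all its components are compact.
\item If $\Phi$ is a localizing functor on $P$-linear categories admitting a generator, then $\Phi(\cQ(\Gamma,\tau))\simeq\lim_{\sigma\in\Gamma^\op}\Phi(\gMod_{O(\sigma,\tau)})$.
\end{enumerate}
In particular, \eqref{eq:kunneth} is an equivalence for $\cX=\cQ(\Delta,\tau)$.
\end{lemma}
\begin{proof}
Objects with compact components are compact, since the limit is finite. For the rest we use induction on the number of cones, starting with $\Gamma=\emptyset$. Let $\sigma\in\Gamma$ be maximal, put $\Gamma_1=\Gamma\setminus\{\sigma\}$, and let $\partial\sigma$ be the fan of proper faces of $\sigma$. There is a pullback square
\[
\xymatrix@-.6pc{\cQ(\Gamma,\tau)\ar[r]\ar[d]&\cQ(\Gamma_1,\tau)\ar[d]\\ \gMod_{O(\sigma,\tau)}\ar[r]&\cQ(\partial\sigma,\tau)\rlap{\,.}}
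\]
We may assume that $\tau\subseteq\sigma$, since otherwise the lower row is zero. The right adjoint of the lower functor is a finite limit over $\partial\sigma$. It is fully faithful because this limit commutes with inverting the $x_v$. The kernel consists of the modules that vanish upon inverting any one $x_v$. It has as a generator the Koszul complex $K=O(\sigma,\sigma)$ on the $x_v$ with $v\notin\tau$. It follows that the upper functor also has a fully faithful right adjoint, and the same kernel.

Let $G_1$ be a generator of $\cQ(\Gamma_1,\tau)$. By the Thomason--Neeman theorem~\cite[Cor.~4.5.14]{Nee01}, the restriction of $G_1\oplus\Sigma G_1$ to $\partial\sigma$ lifts to a compact $O(\sigma,\tau)$-module. Gluing gives an object $G$ of $\cQ(\Gamma,\tau)$ with compact components. An object that is right orthogonal to all shifts and suspensions of $K$ lies in the image of the upper right adjoint. If it is also orthogonal to those of $G$, it is zero. So $G\oplus K$ is a generator with compact components, which proves~(i).

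The two rows now extend to localization sequences with the same kernel, so $\Phi$ takes the square to a pullback. This proves~(ii). The last claim follows from~(ii) and the affine case.
\end{proof}

\subsection{Transfers}
If a resolution $\Delta'$ subdivides $\Delta$, we write $\kappa\sigma'$ for the smallest cone of $\Delta$ containing $\sigma'\in\Delta'$. The pairs $(\Delta,\tau)$ form a poset, with a morphism $f\colon(\Delta',\tau')\to(\Delta,\tau)$ if $\Delta'$ subdivides $\Delta$ and $\tau\subseteq\kappa\tau'$. An element of $(\kappa\sigma')^\vee$ that vanishes on a face $\tau'$ of $\sigma'$ also vanishes on $\kappa\tau'$. Hence $f$ determines ring maps $O(\kappa\sigma',\tau)\to O(\sigma',\tau')$, and so a $P$-linear functor $f^*\colon\cQ(\Delta,\tau)\to\cQ(\Delta',\tau')$. Its right adjoint is
\begin{equation}\label{eq:push}
(f_*\cF)(\sigma)=\lim_{\sigma'\subseteq\sigma}\cF(\sigma')\,.
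\end{equation}
This formula defines an object of $\cQ(\Delta,\tau)$, because the finite limit commutes with inverting a monomial.

Let $V(\Delta,\tau)$ be the ordinary orbit closure, a smooth toric scheme over $\bZ$. Forgetting the grading and tensoring with $\bZ$ defines a functor $\beta$ from $\cQ(\Delta,\tau)$ to the quasi-coherent derived category of $V(\Delta,\tau)$. It commutes with $f^*$, and with $f_*$ by~\eqref{eq:push}. The total objects of the components of a compact object are bounded below. Hence $\beta$ detects equivalences between compact objects.

\begin{lemma}\label{lem:push}
The functor $f_*$ is $P$-linear and preserves colimits and compact objects.
\end{lemma}
\begin{proof}
The first two claims follow from Lemmas~\ref{lem:basechange} and~\ref{lem:glue}. Let $\cF$ be compact and put $N=(f_*\cF)(\sigma)$. Then $c_!N$ is bounded below. The map $V(\Delta',\tau')\to V(\Delta,\tau)$ is proper with regular target, so $\bZ\otimes c_!N$ is perfect over $\bZ\otimes c_!O(\sigma,\tau)=\pi_0c_!O(\sigma,\tau)$. A bounded below module over a connective $\bE_\infty$-ring is perfect if its base change to $\pi_0$ is~\cite[Prop.~2.7.3.2]{SAG}. So $c_!N$ is compact. Since $\mathrm{map}(N,-)$ is a natural retract of $\mathrm{map}(c_!N,c_!(-))$, also $N$ is compact.
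\end{proof}

From now on we view $(\Delta,\tau)\mapsto\cQ(\Delta,\tau)$ as a functor to $P$-linear categories by means of the $f_*$. For fixed $\Delta$ this makes $\tau\mapsto\cD_\tau$ a functor on $\Delta^\op$. In that case~\eqref{eq:push} is componentwise restriction of scalars, so evaluation at each $\sigma$ is natural in $\tau$. Evaluation at $\sigma=0$ is natural for all $f$, because $(f_*\cF)(0)=\cF(0)$.

\section{The residue filtration}\label{sec:main}
For a functor $Y$ from $\Delta^\op$ to a stable $\infty$-category, the \emph{total cofiber} is
\[
\tcof_{\tau\in\Delta}Y(\tau)=\cof\Bigl(\colim_{\tau\neq0}Y(\tau)\to Y(0)\Bigr)\,.
\]
This construction is left adjoint to placing an object at the zero cone and $0$ elsewhere. Extending $Y$ by zero to all sets of rays is a left Kan extension, and $\tcof Y$ is the usual total cofiber of the resulting cube.

The diagram $Y$ is filtered by the diagrams that agree with it on cones of dimension $\leq s$ and vanish on the others. The $s$-th layer is a sum of diagrams supported on single cones of dimension $s$. So $\tcof Y$ has a filtration with layers
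\begin{equation}\label{eq:layers}
F_s/F_{s-1}\simeq\textstyle\bigvee_{\dim\tau=s}\Sigma^sY(\tau)\,,\qquad0\leq s\leq r\,,
\end{equation}
whose connecting maps are the alternating sums of the maps of $Y$. As $\TC^-$, $\TP$ and $\TC(-)_p$ are exact, Theorem~\ref{thm:intro-main} follows from the next result.

\begin{theorem}\label{thm:main}
For every resolution $\Delta$ there is an equivalence
\[
\theta_\Delta\colon\tcof_{\tau\in\Delta}\THH(\cD_\tau)\xrightarrow{\simeq}\THH(A,\xi,\bar\alpha)
\]
of cyclotomic $\THH(A)$-modules. Its composite with $\THH(A)\to\THH(\cD_0)\to\tcof\THH(\cD_\tau)$ is the repletion map.
\end{theorem}

We prove the theorem in Subsection~\ref{subsec:gluing}, after treating a single cone.

\subsection{The affine case}
Consider the functor on $\Delta^\op\times\Delta^\op$ given by
\[
Y(\sigma,\tau)=T(\gMod_{O(\sigma,\tau)})\simeq\gTHH(O(\sigma,\tau)\odot L)\,,
\]
using extension of scalars in $\sigma$ and restriction of scalars in $\tau$. We put $C(\sigma)=\tcof_\tau Y(\sigma,\tau)$. Since $Y(\sigma,\tau)=0$ unless $\tau\subseteq\sigma$, this is the total cofiber of the cube indexed by the faces of $\sigma$. In particular, $C(0)=\gTHH(L)$.

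\begin{lemma}\label{lem:devissage}
Let $v$ be a ray of $\sigma$, let $\sigma_1=\sigma\setminus\{v\}$, and let $\tau\subseteq\sigma_1$. Then
\[
Y(\sigma,\tau\cup\{v\})\longto Y(\sigma,\tau)\longto Y(\sigma_1,\tau)
\]
is a cofiber sequence in every weight $m$ with $\langle m,v\rangle\geq0$.
\end{lemma}
\begin{proof}
Write $O=O(\sigma,\tau)$, $\bar O=O(\sigma,\tau\cup\{v\})$ and $x=x_v$, and let $n$ be the weight of $x$. Then $O=\bar O[x]$, $O(\sigma_1,\tau)=O[x^{-1}]$ and $\langle n,v\rangle=1$. There is a localization sequence
\[
\cN\longto\gMod_O\longto\gMod_{O[x^{-1}]}
\]
in which $\cN$ has the generator $\bar O$. Restriction of scalars factors through a functor $\gMod_{\bar O}\to\cN$. Since $T$ is localizing, it suffices to show that $T(\gMod_{\bar O})\to T(\cN)$ is an equivalence in the stated weights.

This functor preserves the generators. By~(a) it is therefore induced by a map of graded $\bE_1$-rings $\bar O\to E$, where $E$ is the graded endomorphism ring of the $O$-module $\bar O$. The cofiber sequence $O(n)\xrightarrow{x}O\to\bar O$ gives a fiber sequence
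\[
\Sigma^{-1}\bar O(-n)\longto E\longto\bar O\,,
\]
and $\bar O\to E$ is a section of it. All weights of $\bar O$ pair to zero with $v$. So $E$ vanishes in the weights with $\langle m,v\rangle>0$, and $\bar O\to E$ is an equivalence in those with $\langle m,v\rangle=0$. The same then holds for $\bar O\odot L\to E\odot L$.

By Lemma~\ref{lem:twist}, the map in question is $\gTHH(\bar O\odot L)\to\gTHH(E\odot L)$. A non-zero summand of~\eqref{eq:bar} for either ring has $\langle m_i,v\rangle\leq0$ for all $i$. If $\langle m,v\rangle\geq0$, this forces $\langle m_i,v\rangle=0$ for all $i$. So in weight $m$ the map is an equivalence in each simplicial degree.
\end{proof}

\begin{corollary}\label{cor:affine}
The map $C(\sigma)_m\to\gTHH(L)_m$ is an equivalence for $m\in\sigma^\vee$, and $C(\sigma)_m=0$ for $m\notin\sigma^\vee$.
\end{corollary}
\begin{proof}
We form total cofibers over $\tau\subseteq\sigma_1$ in Lemma~\ref{lem:devissage}. This shows that $C(\sigma)_m\to C(\sigma_1)_m$ is an equivalence if $\langle m,v\rangle\geq0$. Removing the rays of $\sigma$ one at a time gives the first claim. The second holds because each $O(\sigma,\tau)\odot L$ has its weights in the monoid $\Lambda\cap\sigma^\vee$.
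\end{proof}

\subsection{Gluing}\label{subsec:gluing}
Evaluation at the zero cone induces a map
\begin{equation}\label{eq:restrict}
\tcof_{\tau\in\Delta}T(\cQ(\Delta,\tau))\longto C(0)=\gTHH(L)
\end{equation}
of $\gTHH(B)$-modules in $\GrCyc$.

\begin{proposition}\label{prop:global}
The map~\eqref{eq:restrict} lifts uniquely to an equivalence with $\gTHH(L)_P$.
\end{proposition}
\begin{proof}
We must show that~\eqref{eq:restrict} is an equivalence in the weights $m\in P$, and that its source vanishes in all other weights. By Lemma~\ref{lem:glue}, the source is the finite limit $\lim_{\sigma\in\Delta^\op}C(\sigma)$.

Fix $m$, put $Z=\gTHH(L)_m$, and consider the poset $U=\{\sigma\in\Delta\mid m\notin\sigma^\vee\}$. It is closed under passage to larger cones. By Corollary~\ref{cor:affine}, the cofiber of the map from $\sigma\mapsto C(\sigma)_m$ to the constant diagram $Z$ is constant with value $Z$ on $U$ and zero outside $U$. It is thus right Kan extended from $U^\op$. Since $\Delta$ has a least element, we obtain a fiber sequence
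\[
\lim_{\sigma\in\Delta^\op}C(\sigma)_m\longto Z\longto Z^{|U|}\,,
\]
where $|U|$ is the nerve of $U$ and the second map is the diagonal.

If $m\in P$, then $U$ is empty and the first map is an equivalence. If $m\notin P$, then the convex polyhedron $W=\{v\in P^\vee\mid\langle m,v\rangle=-1\}$ is non-empty, because $P$ is saturated. The sets $\sigma\cap W$ with $\sigma\in U$ are the cells of a polyhedral subdivision of $W$. By the nerve theorem $|U|\simeq W$ is contractible, so the limit vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply $\THH(A)\otimes_{\THH(c_!B)}c_!(-)$ to Proposition~\ref{prop:global}. By Lemma~\ref{lem:glue}, the map~\eqref{eq:kunneth} identifies the source with $\tcof\THH(\cD_\tau)$. By~\eqref{eq:def2}, the target is $\THH(A,\xi,\bar\alpha)$. The claim about the repletion map holds because the $\gMod_B$-linear composite
\[
\gMod_B\longto\cA\odot\cL\longto\cQ(\Delta,0)\odot\cL\longto\gMod_{\bS[\Lambda]}\odot\cL\simeq\cL
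\]
is extension of scalars along $B\to L$.
\end{proof}

\begin{remark}\label{rem:trace}
By naturality, the cyclotomic trace induces a filtered map
\[
\tcof_{\tau\in\Delta}K(\cD_\tau)\longto\TC(A,\xi,\bar\alpha)_p\,.
\]
Evaluation at the zero cone maps its source to the $K$-theory of $A[M^{-1}]=A\otimes_{c_!B}c_!L$. That map is not always an equivalence, as is shown in~\cite{ABG18} for $BP\langle n\rangle$ and $v_n$ with $n\geq2$.
\end{remark}

\section{Independence of the resolution}\label{sec:indep}
Let $\Phi$ be a functor from $A$-linear categories to a stable $\infty$-category. We call $\Phi$ \emph{additive} if it preserves zero objects and takes a localization sequence to a cofiber sequence whenever the second functor has an $A$-linear section in $\Cat$. Localizing functors are additive. Since the cofiber sequences in question are split, an additive functor remains additive when followed by a functor that preserves finite sums, such as a Whitehead truncation.

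We write $\Phi_\Delta=\tcof_{\tau\in\Delta}\Phi(\cQ(\Delta,\tau)_A)$. If $\Delta'$ subdivides $\Delta$, then the morphisms $(\Delta',\tau')\to(\Delta,\kappa\tau')$ induce a map $\Phi_{\Delta'}\to\Phi_\Delta$, because $\kappa^{-1}(0)=\{0\}$. These maps are compatible with composition.

\begin{theorem}\label{thm:indep}
If $\Phi$ is additive, then $\Phi_{\Delta'}\to\Phi_\Delta$ is an equivalence for every resolution $\Delta'$ that subdivides $\Delta$.
\end{theorem}

Before giving the proof, we deduce the result stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:intro-ss}]
Let $\Phi^t$ be the $t$-connective cover of $\TC(-)_p$. The spectrum $\Phi^t_\Delta$ is $t$-connective, and by Theorem~\ref{thm:main} the colimit of these spectra as $t\to-\infty$ is $\TC(A,\xi,\bar\alpha)_p$. The layer $\Phi^t_\Delta/\Phi^{t+1}_\Delta$ is the total cofiber of the Eilenberg--Mac\,Lane spectra $\Sigma^tH\pi_t\TC(\cD_\tau)_p$. By~\eqref{eq:layers}, its homotopy group in degree $s+t$ is the group $E^2_{s,t}$ in the statement. The spectral sequence of this tower is concentrated in $0\leq s\leq r$ and converges strongly.

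By Theorem~\ref{thm:indep}, a subdivision induces an equivalence of towers. It is compatible with the maps $\theta_\Delta$, because evaluation at the zero cone commutes with all pushforwards. The poset of resolutions is cofiltered, so the resulting identifications are canonical. The same argument applies to $\THH$, $\TC^-$ and $\TP$.
\end{proof}

\subsection{Blow-ups in codimension two}
In this subsection $\Delta'$ is the star subdivision of $\Delta$ at a two-dimensional cone with rays $a$ and $b$. Its new ray is $e=a+b$. We write unions of sets of rays by juxtaposition, and $\lambda$ always denotes a cone of $\Delta$ that contains neither $a$ nor $b$. Then $\Delta'$ arises by replacing each cone $\lambda ab$ of $\Delta$ by the three cones $\lambda e$, $\lambda ae$ and $\lambda be$, all of which $\kappa$ maps to $\lambda ab$.

\begin{lemma}\label{lem:blowup}
\begin{enumerate}[(i)]
\item The functor $\cQ(\Delta',\tau')\to\cQ(\Delta,\kappa\tau')$ is an equivalence if $\tau'$ contains $a$ or $b$, and also if $\tau'=\lambda$ with $\lambda ab\notin\Delta$.
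\item If $\lambda ab\in\Delta$ and $\Phi$ is additive, then $\Phi((-)_A)$ takes the following square to a pushout:
\[
\xymatrix@-.5pc{\cQ(\Delta',\lambda e)\ar[r]^-{j_*}\ar[d]_{q_*}&\cQ(\Delta',\lambda)\ar[d]^{\pi_*}\\ \cQ(\Delta,\lambda ab)\ar[r]&\cQ(\Delta,\lambda)\rlap{\,.}}
\]
\end{enumerate}
\end{lemma}
\begin{proof}
In~(i), $\kappa$ is an isomorphism from the poset of cones containing $\tau'$ to the poset of cones containing $\kappa\tau'$. The corresponding rings agree, since $e=b$ on $a^\perp$ and $e=a$ on $b^\perp$. All other cones contribute zero to the limits.

For~(ii), note that $V(\Delta',\lambda)$ is the blow-up of $V(\Delta,\lambda)$ along the smooth subscheme $V(\Delta,\lambda ab)$ of codimension two, with exceptional divisor $V(\Delta',\lambda e)$. For perfect complexes on these schemes, the projective bundle and blow-up theorems say that $q^*$ and $\pi^*$ are fully faithful, and that $j_*$ restricts to an equivalence $\ker q_*\to\ker\pi_*$; see~\cite{Tho93} or~\cite[\S6]{BS20}. Indeed, $\ker q_*$ consists of the complexes $q^*\cF\otimes\mathcal O(-1)$.

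We lift these statements along $\beta$. The units $\id\to q_*q^*$ and $\id\to\pi_*\pi^*$ are equivalences on compact objects, because they become so under $\beta$. Hence they are equivalences. The inclusion of $\ker q_*$ then has the left adjoint $\ell=\cof(q^*q_*\to\id)$. By Lemma~\ref{lem:push}, $\ell$ takes compact objects to compact objects of $\cQ(\Delta',\lambda e)$, and these generate $\ker q_*$. The same applies to $\pi$. So both columns extend to $P$-linear localization sequences, with sections $q^*$ and $\pi^*$.

The functor $j_*\colon\ker q_*\to\ker\pi_*$ has the left adjoint $\ell j^*$. Both functors preserve colimits and compact objects and commute with $\beta$. So the unit and counit are equivalences, again by the result over $\bZ$. Thus the two columns have the same kernel, and~(ii) follows.
\end{proof}

\begin{lemma}\label{lem:star}
Theorem~\ref{thm:indep} holds for this subdivision.
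\end{lemma}
\begin{proof}
Put $Y(\tau)=\Phi(\cQ(\Delta,\tau)_A)$, and define $Y'$ in the same way from $\Delta'$. The left Kan extension of $Y'$ along $\kappa$ is
\[
(\kappa_!Y')(\tau)=\colim_{\kappa\tau'\supseteq\tau}Y'(\tau')\,.
\]
It has the same total cofiber as $Y'$, by the description of $\tcof$ as a left adjoint. We must show that the fiber $N$ of $\kappa_!Y'\to Y$ has trivial total cofiber.

If $\lambda ab\notin\Delta$, then $\kappa_!Y'$ agrees with $Y'$ on those of $\lambda$, $\lambda a$, $\lambda b$ that are cones, and $N$ vanishes there by Lemma~\ref{lem:blowup}(i). Suppose that $\lambda ab\in\Delta$. The cones $\tau'$ with $\kappa\tau'\supseteq\lambda a$ are those containing $\lambda a$ or $\lambda e$. Those with $\kappa\tau'\supseteq\lambda ab$ are those containing $\lambda e$. Hence
\begin{gather*}
(\kappa_!Y')(\lambda)=Y'(\lambda)\,,\qquad(\kappa_!Y')(\lambda ab)=Y'(\lambda e)\,,\\
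(\kappa_!Y')(\lambda a)=Y'(\lambda a)\amalg_{Y'(\lambda ae)}Y'(\lambda e)\,.
\end{gather*}
By Lemma~\ref{lem:blowup}(i), $Y'(\lambda a)\simeq Y(\lambda a)$ and $Y'(\lambda ae)\simeq Y(\lambda ab)$. So $N(\lambda ab)\to N(\lambda a)$ is an equivalence, and by symmetry so is $N(\lambda ab)\to N(\lambda b)$. By Lemma~\ref{lem:blowup}(ii), so is $N(\lambda ab)\to N(\lambda)$. Therefore all maps in the direction of $a$ in the cube defined by $N$ are equivalences, and $\tcof N=0$.
\end{proof}

\subsection{General subdivisions}
The next lemma is due to De Concini and Procesi~\cite{DP85}. We recall the argument.

\begin{lemma}\label{lem:DP}
If $\Delta'$ subdivides the resolution $\Delta$, then some finite sequence of star subdivisions at two-dimensional cones transforms $\Delta$ into a subdivision of $\Delta'$.
\end{lemma}
\begin{proof}
The cones of $\Delta'$ are cut out by finitely many linear forms $m\in\Lambda$. It suffices to arrange, for one $m$ at a time, that $m$ does not change sign on any cone. Call a cone $ab$ with $m(a)>0>m(b)$ bad, of height $m(a)-m(b)$, and subdivide a bad cone of maximal height. Since $m(b)<m(e)<m(a)$, every new bad cone has smaller height. So the process terminates.
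\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
We apply Lemma~\ref{lem:DP} twice to get subdivisions $\Delta'''\to\Delta''\to\Delta'\to\Delta$, such that $\Delta''\to\Delta$ and $\Delta'''\to\Delta'$ are composites of star subdivisions at two-dimensional cones. By Lemma~\ref{lem:star} both composites induce equivalences. Hence so do all three maps.
\end{proof}

\section{Repletion--residue sequences for free monoids}\label{sec:free}
In this section $P=\bZ_{\geq0}^r$, the map $M\to P$ is surjective, and $M$ is replete. We let $\Delta$ be the fan of faces of $P^\vee$, whose cones are the subsets $S\subseteq\{1,\dots,r\}$. Put $P_S=\{m\in P\mid m_i=0\text{ for }i\in S\}$ and $\modmod{B}{S}=\bS[P_S]\odot L$.

The $\bE_2$-map $B\simeq\bS[P]\odot L\to\modmod{B}{S}$ is an equivalence in the weights $P_S$, and its target vanishes in the other weights. These properties characterize the collapse map of~\cite[\S2]{RSS25}. So
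\[
\modmod{A}{S}=A\otimes_{c_!B}c_!(\modmod{B}{S})
\]
is the collapse of~\cite[Def.~4.16]{RSS25}. For $r=1$ and $S=\{1\}$ we denote it by $\modmod{A}{\bar\alpha}$. When $M=\bZ_{\geq0}$, the pair $(R,\xi)$ is called cyclotomically good if the fiber of
\[
\rho_0\colon\THH(R)\simeq\gTHH(B)_0\longto\gTHH(L)_0
\]
is equivalent to $\THH(R)$ as a cyclotomic $\THH(R)$-module~\cite[Def.~9.1]{RSS25}.

\begin{proof}[Proof of Theorem~\ref{thm:intro-free}]
By~\eqref{eq:affine} we have $\cD_S\simeq\Mod_{\modmod{A}{S}}$. By Lemma~\ref{lem:basechange}, the functors between these categories are right adjoint to extension of scalars, so they induce the usual transfers. The first claim is now Theorem~\ref{thm:main}. For $r=1$ it identifies the fiber of $\rho$, with its map to $\THH(A)$, with the transfer.

For $M=\bZ_{\geq0}$, Proposition~\ref{prop:global} gives a cofiber sequence
\[
\THH(R)\longto\gTHH(B)\longto\gTHH(L)_P
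\]
of $\gTHH(B)$-modules in $\GrCyc$, where the action on the first term is through the collapse map. We restrict along the unit $R\to B$, which is a section of the collapse map, and pass to weight $0$. This proves~(i).

For~(ii), we form iterated cofibers in the cube of transfers. This gives an $r$-dimensional cube of cofiber sequences. Its terms are indexed by the partitions $S_0\sqcup S_1\sqcup S_2$ of $\{1,\dots,r\}$, and they are
\begin{equation}\label{eq:term}
\Sigma^{|S_2|}\tcof_{S\subseteq S_1}\THH(\modmod{A}{(S_2\cup S)})\,.
\end{equation}
Let $\xi_0$ and $\xi_1$ be the restrictions of $\xi$ to the submonoids generated by $S_0$ and $S_1$. We omit $c_!$ from the notation. Multiplication is an equivalence $\Th_R(\xi_0)\otimes_R\Th_R(\xi_1)\to\modmod{B}{S_2}$ of right $\Th_R(\xi_1)$-modules. Hence the collapses of the prelog $\bE_2$-ring $(\modmod{B}{S_2},\xi_1,\mathrm{incl})$ map by equivalences to the rings $\modmod{B}{(S_2\cup S)}$, naturally in $S\subseteq S_1$. We apply the first claim to this prelog ring and base change along $\THH(B)\to\THH(A)$. This identifies~\eqref{eq:term} with
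\[
\Sigma^{|S_2|}\THH(\modmod{A}{S_2})\otimes_{\THH(\Th_R(\xi_1))}\THH(\Th_R(\xi_1),\xi_1,\id)\,,
\]
which is the term in~\cite[Thm.~10.6]{RSS25}.
\end{proof}

In particular, the map $\trf\colon\TC(\modmod{A}{\bar\alpha})_p\to\TC(A)_p$ corresponds to the $K$-theory transfer under the cyclotomic trace, for every $R$ and $\xi$.

\begin{example}\label{ex:periodic}
Let $E$ be a non-zero $\bE_2$-ring such that the degrees of the homogeneous units in $\pi_*E$ form the group $d\bZ$ with $d>0$. Let $A$ be its connective cover. Let $\GL_1^\bS(E)\to\Pic_\bS$ be the space of graded units of~\cite[\S8]{RSS25}, and let $\xi\colon M\to\Pic_\bS$ be its part of non-negative degree. As $\Th_\bS(\xi)$ is connective, its map to $E$ lifts to an $\bE_2$-map $\bar\alpha$ to $A$. We grade $M$ by the degree divided by $d$. The group completion theorem gives $M^\gp\simeq\GL_1^\bS(E)$, so $M$ is replete.

Right multiplication by a point of weight $1$ gives a cofiber sequence $\Sigma^dB(1)\to B\to B_0$ of left $B$-modules. So $\modmod{A}{\bar\alpha}$ is the quotient of $A$ by a periodicity class, that is, the Postnikov truncation $A_{<d}$. We obtain a cofiber sequence
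\[
\TC(A_{<d})_p\xrightarrow{\trf}\TC(A)_p\xrightarrow{\rho}\TC(A,\xi,\bar\alpha)_p\,.
\]
This applies to $A=ko$ with $d=8$, where the obstruction groups of~\cite[Rem.~4.9]{RSS25} do not all vanish. For $\bE_\infty$-rings, a $\THH$-sequence of this form without the cyclotomic structure is constructed in~\cite{RSS15}.
\end{example}

\subsection{The transfer in weight zero}
Although the fiber of $\rho_0$ is independent of $\xi$, the map $\rho_0$ is not.

\begin{proposition}\label{prop:euler}
Let $M=\bZ_{\geq0}$ and $J=\xi(1)$. As a cyclotomic $\THH(R)$-module under $\THH(R)$, the spectrum $\gTHH(L)_0$ is the cofiber of multiplication by the image of $1-[J]\in K_0(R)$ in $\pi_0\TC(R)$.
\end{proposition}
\begin{proof}
By the proof of Theorem~\ref{thm:intro-free}(i), it is the cofiber of the transfer followed by the collapse map. This module endomorphism of $\THH(R)$ is determined by its value on $1\in\pi_0\TC(R)$. It is induced by an endofunctor of $\Mod_R$ that takes $R$ to $R\otimes_{c_!B}R$. The cofiber sequence $J\otimes_Rc_!B\to c_!B\to R$ shows that this module has class $1-[J]$.
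\end{proof}

\begin{remark}
This class can be non-zero. Let $L$ be the coordinate ring of $\mathrm{SL}_2$ over $\bQ$, graded by the right action of the diagonal torus, and put $R=L_0$. Since $\Spec L\to\Spec R$ is a torsor, $L$ is the Thom spectrum of the $\bE_\infty$-map $\bZ\to\Pic_R$ given by $i\mapsto L_i$. The complex points of $\Spec R$ and $\Spec L$ are homotopy equivalent to $S^2$ and $S^3$. For smooth $\bQ$-algebras $\pi_0\TP$ is even de~Rham cohomology, so $\pi_0\TP(R)\cong\bQ^2$ and $\pi_0\TP(L)\cong\bQ$. Hence $\rho_0$ has no $\bT$-equivariant retraction.

This shows that the first assertion of~\cite[Prop.~9.21]{RSS25}, that $\rho_0$ is equivariantly the inclusion $\THH(R)\to\THH(R)\wedge S^1_+$, requires a hypothesis on $J$. The second assertion of that proposition, which identifies the fiber, holds in general by Theorem~\ref{thm:intro-free}(i).
\end{remark}

\section{Counterexamples}\label{sec:sharp}
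We end with two results that limit how far Theorem~\ref{thm:intro-main} can be simplified or extended. In both, $R=\bS$, the monoid $M=P$ is discrete, $\xi$ is trivial, and $A=\bQ[P]$. We write $\THH(A,P)$ for the log $\THH$. Its homotopy is the tensor product of $A$ with the exterior algebra on $\Lambda=P^\gp$, by the Hochschild--Kostant--Rosenberg theorem for $\bQ[\Lambda]$.

\subsection{The faces of the monoid do not suffice}
The collapses of~\cite{RSS25} are defined for all faces $G$ of $P$, and here they are the rings $\bQ[G]$. One might hope to use them in place of the strata of a resolution.

\begin{proposition}\label{prop:faces}
Let $P$ be fine, saturated and sharp of rank $r$. Then $P$ is free if and only if $\rho$ factors as a sequence of $\THH(A)$-module maps
\[
\THH(A)=F_0\to\dots\to F_r=\THH(A,P)
\]
with $F_s/F_{s-1}\simeq\bigvee_G\Sigma^s\THH(\bQ[G])$, where $G$ ranges over the faces of codimension~$s$.
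\end{proposition}
\begin{proof}
One direction is Theorem~\ref{thm:intro-free}. For the other, we compute the $A$-module $N=\pi_1\cof(\rho)$ in two ways. Since $\pi_0(\rho)$ is an isomorphism, $N$ is the cokernel of
\[
\Omega^1_A\longto A\otimes\Lambda\,,\qquad x^m\,dx^n\longmapsto x^{m+n}\otimes n\,.
\]
By the filtration, $N$ is also the cokernel of an $A$-linear map $\bigoplus_{G'}\bQ[G']\to\bigoplus_G\bQ[G]$, where $G'$ has codimension two and $G$ has codimension one. This map is zero, because a monomial in $G\setminus G'$ annihilates $\bQ[G']$ and acts injectively on $\bQ[G]$. So $N\cong\bigoplus_G\bQ[G]$.

Reducing both descriptions modulo the augmentation ideal shows that $P$ has exactly $r$ facets. Their normal vectors $v_G$ therefore form a rational basis. The residue map $N\to\bigoplus_G\bQ[G]$, given by $x^m\otimes n\mapsto(\langle n,v_G\rangle x^m)_G$, is then surjective. A surjection between isomorphic noetherian modules is bijective.

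Let $m\in P$ be irreducible. The weight $m$ part of $N$ is $(\bQ\otimes\Lambda)/\bQ m$, of dimension $r-1$. The residue map preserves weights, so $m$ lies on $r-1$ facets and hence on one of the $r$ edges. As $P$ is saturated, each edge contains just one irreducible element. So $P$ has $r$ generators and is free.
\end{proof}

\subsection{Saturation is needed}
By Proposition~\ref{prop:global}, the residue filtration of $\THH(\bQ[P],P)$ respects the weights. For $P=\bZ_{\geq0}$ its layers come from the graded algebras $\bQ[x]$ and $\bQ$. For the other submonoids that generate $\bZ$, no choice of such algebras works.

\begin{proposition}\label{prop:nonsat}
Let $P\subsetneq\bZ_{\geq0}$ be a submonoid with finite complement. As a graded spectrum with $\bT$-action, $\THH(\bQ[P],P)$ has no finite filtration whose layers are (de)suspensions of spectra $\gTHH(E)$, where $E$ is a finitely generated commutative $\bZ_{\geq0}$-graded algebra with $E_0=\bQ$.
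\end{proposition}
\begin{proof}
Let $X$ be a rational graded spectrum with $\bT$-action such that $\pi_*(X_m)_{h\bT}$ is finite-dimensional for each $m>0$, with Euler characteristic $\chi_m$. Define integers $a_n$ and a power series $Z_X$ by
\[
\chi_m=\sum_{n\mid m}a_n\qquad\text{and}\qquad Z_X(t)=\prod_{n\geq1}(1-t^n)^{-a_n}\,.
\]
Then $Z_X$ is multiplicative in cofiber sequences.

For $X=\gTHH(E)$, the series $Z_X$ is the Hilbert series of $E$. This is a formula of Igusa~\cite{Igu92}, which can be seen as follows. Choose a free commutative differential graded model $\mathrm{Sym}(V)$ of $E$, with $V$ in positive weights and finite-dimensional in each weight. The Hilbert series is $\prod(1-t^n)^{-\chi(V_n)}$. The Hochschild complex is $\Omega=\mathrm{Sym}(V\oplus dV)$, with Connes' operator $d$. In positive weights $d$ is exact, so $\Omega/d\Omega$ computes cyclic homology. Recording the form degree by a variable $y$, exactness gives
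\[
\sum_{m>0}\chi_mt^m=-\frac{\partial}{\partial y}\Big|_{y=1}\prod_n\Bigl(\frac{1-yt^n}{1-t^n}\Bigr)^{\chi(V_n)}=\sum_n\chi(V_n)\frac{t^n}{1-t^n}\,.
\]
Hence $a_n=\chi(V_n)$, as claimed.

Now let $X=\THH(\bQ[P],P)$. A filtration as in the statement would make $Z_X$ a rational function. For $m>0$ in $P$ we have $X_m\simeq H\bQ\wedge(\bT/C_m)_+$ by~\cite[Prop.~3.21]{Rog09}, so $\chi_m=1$. For $m\notin P$ we have $\chi_m=0$. It follows that $a_1=0$, that $a_p=1$ for all large primes $p$, and that $|a_n|\leq n$. The coefficients $b_m=\sum_{n\mid m}na_n$ of $tZ_X'/Z_X$ therefore grow at most polynomially. They are unbounded, since $b_p=p$ for large primes $p$.

If $Z_X=\prod_i(1-z_it)^{-e_i}$ is a finite product with distinct $z_i\in\bC$ and $e_i\neq0$, then $b_m=\sum_ie_iz_i^m$. Polynomial growth forces $|z_i|\leq1$ for all $i$, and then the $b_m$ are bounded. This is a contradiction.
\end{proof}

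\end{document}
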